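\documentclass[11pt,fleqn]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\title{Exact Type IIA Flux Vacua with Thin Orientifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The supersymmetric $AdS_4$ vacua of DeWolfe et al.\ lift to exact ten dimensional solutions when the O6-charge is spread uniformly. The effect of concentrating the charge has been computed up to second order in the inverse 4-form flux $1/n$. We prove existence for the full nonlinear equations. On a Calabi-Yau orientifold with holonomy $SU(3)$, the first order localized solution extends to a convergent series which solves source-free massive IIA supergravity outside any prescribed tube around the O6-planes. On toroidal orientifolds, where the planes may intersect, we construct smooth global solutions with calibrated sources of thickness $O(g_s\ell_s n^{\sigma})$, for any small $\sigma>0$. This is parametrically below the string length. In both cases every sufficiently large flux in the allowed cone is attained exactly, and the moduli take their four dimensional values up to relative corrections of order $1/n$.
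\end{abstract}

\section{Introduction}

Fluxes through the extra dimensions generate a potential for the moduli of a string compactification, and since they are quantized they can select a discrete set of vacua. In massive Type IIA theory this already works classically. DeWolfe, Giryavets, Kachru and Taylor \cite{DGKT} (see also \cite{CFI}) found supersymmetric $AdS_4$ vacua of Calabi-Yau orientifolds with all geometric moduli fixed and with a 4-form flux $n$ that no tadpole bounds. In string units the internal radius grows as $n^{1/4}$, the $AdS$ radius grows as $n^{3/4}$, and $g_s\sim n^{-3/4}$. These vacua are therefore a main test of the conjecture that the Kaluza-Klein and $AdS$ scales cannot be separated \cite{LPV}.

The vacua were found in a four dimensional effective theory, and one has to ask whether they solve the ten dimensional equations. In \cite{ABV,Benini} the answer was shown to be yes, with a Calabi-Yau metric and the expected values of the moduli, if the O6-charge is distributed homogeneously. An orientifold plane, however, sits on the fixed locus of an involution. Moving its charge back there changes the source by a large amount, and it has been doubted that a solution survives \cite{BvdB,McOS}.

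The problem has since been studied mostly in perturbation theory. Junghans \cite{Junghans} and Marchesano, Palti, Quirant and Tomasiello \cite{MPQT} found the first correction in $1/n$ with localized sources. Emelin \cite{Emelin} analyzed the integral constraints that arise at second order. The most advanced result we know is that of Aikot and Wrase \cite{AW}, who constructed the second order fields on $T^6/(\mathbb Z_2\times\mathbb Z_2)$ using a heat kernel regularization. A computation at finite order cannot exclude an obstruction at the next order, and it does not decide convergence. As \cite{AW} point out, a complete supersymmetric continuation and flux quantization also require data beyond second order.

Our main result is the existence of exact solutions whose sources are confined to thin tubes around the O6-planes. For a smooth Calabi-Yau the tube is arbitrary but is chosen before taking $n$ large, and the solution is a convergent series (Theorem~\ref{thm:cy}). For toroidal orientifolds, including those of \cite{DGKT} and \cite{AW}, the tube may shrink relative to the internal space as $n^{-\nu}$ for any $\nu<1$ (Theorem~\ref{thm:torus}). For comparison, the string length corresponds to $\nu=1/4$, and the O6 solution in flat space ceases to exist at the distance $g_s\ell_s$, which corresponds to $\nu=1$. In both cases the moduli can be adjusted to give the quantized fluxes exactly (Theorem~\ref{thm:moduli}). These are statements about two-derivative supergravity. We do not describe the stringy core of an O6-plane.

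The key ingredient is a reduction to two equations, for a function and for a closed primitive 3-form, which become elliptic after gauge fixing. The gauge fixing term can be removed if the source obeys one constraint involving the unknown fields. We therefore solve for the source together with the fields.

A different approach was taken in \cite{ST}, where a local O6 solution with Romans mass was studied numerically. It lies on a branch with exact $H$, which cannot describe the vacua of \cite{DGKT} globally \cite{MPQT}. The obstruction to intersecting sources found in \cite{BFSW} assumes a diagonal metric, which we do not.

\section{Type IIA Supergravity Solutions with Thin O6-planes}

We start from the pure spinor form of the supersymmetry conditions \cite{GMPT,Tom}, in the string frame conventions of \cite[Sec.~2]{ST}. Consider a metric $e^{2A}ds^2_{AdS_4}+ds^2_6$, with $AdS$ radius $1/\mu$ and compact internal space $X$. Supersymmetry and the Bianchi identities amount to the existence of a closed 3-form $H$ and of compatible pure spinors $\Phi_\pm$ of equal norm such that
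\begin{equation}\label{susy}
\begin{aligned}
&d_H\Phi_+=-2\mu e^{-A}\re\Phi_-\,,\qquad d_HF=\delta\,,\\
&F=\mathcal J_+\cdot d_H\bigl(e^{-3A}\im\Phi_-\bigr)+5\mu e^{-4A}\re\Phi_+\,.
\end{aligned}
\end{equation}
Here $d_H=d-H\wedge$ and $\delta$ is the source. For $\Phi_+=\rho e^{-iJ}$ one has $\mathcal J_+=J\wedge{}-\Lambda_J$, where $\Lambda_J$ is the contraction with $J^{-1}$, normalized by $\Lambda_JJ=3$. The pure spinors determine the metric, the dilaton and a 2-form $B$, and the physical fluxes are $H+dB$ and $e^B\wedge F$.

If the sources are absent or calibrated, \eqref{susy} implies all the equations of motion (\cite{LT,KT}; see \cite[Theorem~4.1]{Koerber} for $AdS_4$). A suitably oriented 3-cycle, with no worldvolume flux in the $B$-frame of \eqref{susy}, is calibrated when $J$ and the 3-form part of $\re\Phi_-$ pull back to zero on it \cite{KM}.

\paragraph{Reduction to two equations.}
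Let $\omega$ be a symplectic form, $\vol=\omega^3/6$ and $\Lambda=\Lambda_\omega$. A 3-form $\tau$ is primitive if $\omega\wedge\tau=0$. In that case $d\tau=\omega\wedge\Lambda d\tau$, so $d\Lambda d\tau$ is exact and primitive.

Let $\gamma$ be a closed primitive 3-form which is the real part of a nondegenerate decomposable form $\gamma+i\hat\gamma$. Then $\hat\gamma$ and the almost complex structure $I$ are pointwise analytic functions of $\gamma$ \cite{Hitchin}. We assume that $g_\gamma=\omega(\cdot,I\cdot)$ is positive, as it is near a Calabi-Yau structure, and use it for norms and gradients. Given a function $\rho>0$, define $w$, $\xi$, $V$ and $\Theta$ by
\begin{equation}\label{defs}
\gamma\wedge\hat\gamma=4w\,\vol\,,\qquad \xi=-\frac{d\rho}{2\mu}\,,\qquad \iota_V\omega=-\xi\,,\qquad
\Theta=\rho^5w\,\hat\gamma+\rho\,\xi\wedge\iota_V\gamma\,,
\end{equation}
and write $I\xi=\iota_{\xi^\sharp}\omega$. At each point there is an orthonormal coframe in which
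\begin{equation}\label{frame}
\omega=e^{12}+\varpi_3\,,\qquad \gamma+i\hat\gamma=\sqrt w\,(e^1+ie^2)\wedge(\varpi_1+i\varpi_2)\,,\qquad \xi=|\xi|e^1\,,
\end{equation}
with $\varpi_k\wedge\varpi_l=2\delta_{kl}\,e^{3456}$. There $I\xi=|\xi|e^2$ and $\iota_V\gamma=-\sqrt w\,|\xi|\varpi_2$. It follows that $\Theta$ is primitive and that, for any vector $Z$,
\begin{equation}\label{alg}
\xi\wedge\hat\gamma=\gamma\wedge I\xi\,,\qquad \gamma\wedge\xi\wedge\iota_Z\gamma=-2w\,I\xi(Z)\,\vol\,.
\end{equation}
For a function $u$, define $V_u$ by $\iota_{V_u}\omega=-du$. Contracting $\gamma\wedge\omega=0$ with $V_u$ gives $d(u\gamma)=\omega\wedge\iota_{V_u}\gamma$, and hence
\begin{equation}\label{ham}
d\Lambda d(u\gamma)=L_{V_u}\gamma\,,\qquad
\int u\gamma\wedge d\Lambda d(u\gamma)=\int\omega\wedge(\iota_{V_u}\gamma)^2=2\int w|du|^2\,\vol\,.
\end{equation}

Our ansatz is
\begin{equation}\label{ansatz}
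\begin{aligned}
&J=\omega/\rho\,,\qquad \Phi_+=\rho e^{-iJ}\,,\qquad H=2\mu\gamma\,,\qquad e^{-4A}=\rho^6w^2-\rho^2w|\xi|^2>0\,,\\
&e^{-A}\re\Phi_-=\xi\wedge\bigl(1+\tfrac12J^2\bigr)+\rho\gamma\,,\\
&Y\equiv e^{-3A}\im\Phi_-=\rho^3w\,I\xi\wedge\bigl(1+\tfrac12J^2\bigr)+\Theta/\rho\,.
\end{aligned}
\end{equation}
To check the algebraic conditions, set $\sin\psi=|\xi|/(\rho^2\sqrt w)$, so that $e^{-2A}=\rho^3w\cos\psi$. Where $\xi\neq0$, the frame \eqref{frame} gives
\[
\Phi_-=\rho\,v\wedge\exp\frac{\varpi_1+i\cos\psi\,\varpi_2}{\rho\sin\psi}\,,\qquad
v=\frac{\tan\psi}{\sqrt{\rho\cos\psi}}\,(\cos\psi\,e^1+ie^2)\,.
\]
This is the standard $SU(3)\times SU(3)$ pair \cite[eq.~(2.14)]{ST} with $\theta=0$ and with $SU(2)$-structure $\rho^{-1}\cos\psi\,(\varpi_3,\varpi_2,-\varpi_1)$. Where $\xi=0$ it is the standard $SU(3)$ pair. From \cite[Sec.~2.2]{ST} we read off
\begin{equation}\label{metric}
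ds_6^2=\frac{\cos\psi}{\rho}\Bigl(g_\gamma+\frac{I\xi\otimes I\xi}{\rho^4w\cos^2\psi}\Bigr)\,,\qquad
e^\phi=\frac{e^{3A}\cos\psi}{\rho}\,,\qquad B=-\frac{\iota_{\xi^\sharp}\gamma}{\rho^3w}\,.
\end{equation}
All the fields are regular at the zeros of $\xi$.

The equation for $d_H\Phi_+$ holds identically, because $d\omega=0$ and $\omega\wedge\gamma=0$. Using \eqref{alg}, the components of $d_HY$ are
\[
(d_HY)_2=dY_1\,,\qquad (d_HY)_4=d\Theta/\rho\,,\qquad (d_HY)_6=\bigl(\Lambda_JdY_1-8\mu\rho e^{-4A}\bigr)J^3/6\,,
\]
with $Y_1=\rho^3wI\xi$. Since $\Lambda\,d\iota_Z\omega=\dv Z$ for any vector field $Z$, the R-R fluxes are
\begin{equation}\label{fluxes}
F_0=\mu\rho^3E\,,\quad F_2=-\Lambda d\Theta\,,\quad F_4=2\mu T+\tfrac12F_0J^2+d(J\wedge Y_1)\,,\quad F_6=0\,,
\end{equation}
where
\[
E=5\rho^4w^2-w|\xi|^2-\mu^{-1}\dv(\rho w\,\xi^\sharp)\,,\qquad
T=-\tfrac12\rho^{-1}e^{-4A}\omega^2-\rho w\,\xi\wedge I\xi\wedge\omega\,.
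\]

The Bianchi identity for $F_4$ follows from that for $F_0$, as it does on the branch $\theta\ne0$ \cite{ST}. To prove this, consider the 6-form
\[
\cL=\rho^5w^2\,\vol+\tfrac12\rho\,\gamma\wedge\xi\wedge\iota_V\gamma
\]
as a function of unconstrained $(\omega,\gamma,\rho)$ through \eqref{defs}. For primitive $\gamma$ it equals $(\rho^5w^2-\rho w|\xi|^2)\vol$, and its first variation there is
\[
\delta\!\int\cL=\int E\,\delta\rho\,\vol+\delta\gamma\wedge\Theta+\delta\omega\wedge T\,.
\]
The second term uses Hitchin's formula $\delta(\gamma\wedge\hat\gamma)=2\,\delta\gamma\wedge\hat\gamma$ and $\iota_V\xi=0$. The third uses \eqref{alg} and $\iota_{\delta V}\omega=-\iota_V\delta\omega$, which gives $I\xi(\delta V)\vol=\delta\omega\wedge(\xi\wedge I\xi\wedge\omega-\frac12|\xi|^2\omega^2)$. Now take $\delta=L_Z$, which leaves $\int\cL$ invariant. Integrating by parts, with $d\Theta=-\omega\wedge F_2$ and $\iota_Z\gamma\wedge\omega=-\iota_Z\omega\wedge\gamma$, we get
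\[
0=\int\iota_Z\omega\wedge\bigl(dT-\gamma\wedge F_2-\tfrac12E\,d\rho\wedge\omega^2\bigr)
\]
for every $Z$. The bracket therefore vanishes, and \eqref{fluxes} gives
\begin{equation}\label{F4}
dF_4-H\wedge F_2=\tfrac12\,dF_0\wedge J^2\,.
\end{equation}

Only the Bianchi identities for $F_0$ and $F_2$ are left. Set $\eps=\mu^2$, $\rho=1+\eps f$, $F_0=5\mu\kappa$ with $\kappa$ constant, and write the source as $-2\mu F_0\,j$ with $j$ a 3-form. The two identities become
\begin{align}
&\tfrac12\dv(\rho w\nabla f)+5\rho^4w^2-\tfrac14\eps\,w|df|^2=5\kappa\rho^{-3}\,,\label{eq1}\\
&-d\Lambda d\Theta=10\,\eps\kappa\,(\gamma-j)\,.\label{eq2}
\end{align}
Since $\xi=-\mu\,df/2$, they depend on $\mu$ only through $\eps$, and they are regular at $\eps=0$. There \eqref{eq2} is the source-free Type IIA system of \cite{TY,FPPZ}.

To pass to string units we use the scaling symmetry of the supergravity equations, under which $ds^2_{10}$ and $H$ are multiplied by $R^2$, $e^{\phi}$ by $g_s$, and $F_p$ by $R^{p-1}/g_s$. For a given Romans mass $m>0$ we choose $R$ and $g_s$ so that
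\begin{equation}\label{units}
\eps=\frac1{4R^4}\,,\qquad g_s=\frac{5\kappa}{2mR^3}\,.
\end{equation}
Then $F_0=m$, $H=\gamma$, $dF_2=m(H-j)$, and the $AdS$ radius is $2R^3$.

\paragraph{The orientifold.}
Let $X$ be a Calabi-Yau three-fold or a flat torus, with holomorphic form $\Omega=\gamma_0+i\hat\gamma_0$. Let $\Gamma$ be the finite group generated by the antiholomorphic involution and the orbifold group, if any. Its holomorphic elements fix $\Omega$, and the others send it to $-\bar\Omega$. We work on the cover $X$. A form is called even if it is $\Gamma$-invariant, and odd if it is invariant under the holomorphic elements and changes sign under the others. The orientifold projection requires $\omega$ and $\gamma$ to be odd and $\rho$ to be even.

The O6-planes wrap the fixed loci $\Sigma_i$ of the antiholomorphic involutions, oriented by $\hat\gamma_0$. Let $\Sigma=\bigcup_i\Sigma_i$ and $j_\Sigma=(q/m)\sum_i\delta_{\Sigma_i}$, where $-q$ is the O6-charge and $\int\delta_L\wedge\tau=\int_L\tau$. We assume that the tadpole is cancelled by a quantized $H$, and that $\Omega$ is chosen so that
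\begin{equation}\label{tadpole}
[\gamma_0]=[H]=[j_\Sigma]\,.
\end{equation}
This is the condition for the smeared vacuum to exist, and it fixes the complex structure. For each odd K\"ahler class $t$, normalized by $\int t^3/6=\int\gamma_0\wedge\hat\gamma_0/4$, we take $\omega$ to be the Ricci-flat K\"ahler form in $t$. The solution of \cite{ABV,Benini} is then $\gamma=j=\gamma_0$, $f=0$, $\kappa=1$.

From now on $\Delta\geq0$ is the Hodge Laplacian of this Ricci-flat metric and $G$ is its Green operator. Both commute with $d$, with $\Lambda$ and with wedging by parallel forms. We write $W^k$ for the $L^2$ Sobolev spaces. All constants are locally uniform in $t$.

\paragraph{Solving for a given source.}
Write $\gamma=\gamma_0+h$ with $h$ exact, odd and primitive. Decompose $h=a\gamma_0+b\hat\gamma_0+h'$, where $h'$ has type $(2,1)+(1,2)$ and $a=a(h)$, $b=b(h)$ are functions. Let $\cI$ act as $i(p-p')$ on forms of type $(p,p')$. To first order in $h$ one has $w=1+2a$ and $\hat\gamma=\hat\gamma_0+a\hat\gamma_0-b\gamma_0-\cI h'$ \cite{Hitchin}, so that
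\[
w\hat\gamma=\hat\gamma_0-\cI h+2b\gamma_0+O(h^2)\,.
\]
For closed primitive $h$, the identities $[d,\cI]=d^c$ and $[\Lambda,d^c]=d^*$ give
\begin{equation}\label{kahler}
d\Lambda d\,\cI h=\Delta h\,.
\end{equation}
In the spirit of DeTurck's trick \cite{DeTurck}, we therefore replace \eqref{eq2} by
\begin{equation}\label{gf}
-d\Lambda d\,(\Theta-2b\gamma)=10\,\eps\kappa\,(\gamma-j)\,.
\end{equation}
The unknown is $z=(h,f,\kappa-1)$, with $f$ even and of mean zero. For any function space we set $\|z\|=\|h\|+\|df\|+|\kappa-1|$. We call a current $j$ \emph{admissible} if it is closed, odd, primitive and cohomologous to $\gamma_0$, and we associate to it the exact primitive form
\[
s=10\,G(\gamma_0-j)\,.
\]

\begin{lemma}\label{lem:solve}
Let $\cB$ be $C^\alpha$ with $0<\alpha<1$, or $W^k$ with $k>3$. There are constants $c,C$ such that, for admissible $j$ with $|\eps|\le c$ and $\|\eps s\|_\cB\le c$, equations \eqref{eq1} and \eqref{gf} have a unique small solution $z$. It is analytic in $(\eps,\eps s)$ and smooth in $t$. It satisfies $\|z\|\le C\|\eps s\|$ in each of the norms $\cB$, $L^2$ and $W^1$.
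\end{lemma}

\begin{proof}
By \eqref{kahler} the equations take the form
\begin{equation}\label{system}
(\Delta-10\eps\kappa)h=d\Lambda dN_3+\kappa\Delta(\eps s)\,,\qquad
\tfrac12\Delta f+5(\kappa-1)=20\,a(h)+\dv N_1+N_0\,.
\end{equation}
Here $N_3=\Theta-2b\gamma-\hat\gamma_0+\cI h$ is primitive and even. Each $N_i$ is a pointwise analytic function of $(h,f,df,\kappa,\eps)$ which vanishes at $z=0$ and whose $z$-derivative is $O(|z|+|\eps|)$.

Given $z$, define $h^{\rm new}=(1-10\eps\kappa G)^{-1}(d\Lambda d\,GN_3+\kappa\eps s)$, which is exact, odd and primitive. Insert $a(h^{\rm new})$ in the second equation. Its mean determines $\kappa^{\rm new}$ and the remainder determines $f^{\rm new}$. The space $\cB$ is a Banach algebra on which $d\Lambda d\,G$ and $d\,G\,\dv$ are bounded. Hence $z\mapsto z^{\rm new}$ has Lipschitz constant $O(\|z\|_\cB+|\eps|+\|\eps s\|_\cB)$, and it sends $0$ to a point of norm $O(\|\eps s\|_\cB)$. It is a contraction of a small ball, analytic in the parameters. To vary $t$, insert the pointwise projection on primitive forms in the arguments of the $N_i$. The map then acts on a $t$-independent space and is smooth in $t$.

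Finally, for $l=0,1$ the chain rule gives $\|N_i\|_{W^l}\le C(\|z\|_{\cB}+|\eps|)\|z\|_{W^l}$. The iterates starting from $0$ therefore stay bounded by $C\|\eps s\|_{W^l}$, and so does their limit.
\end{proof}

Apply $d$ to the second equation in \eqref{system}. The pair $(h,df)$ then solves a second order system in divergence form. Its coefficients are smooth functions of $z$, and its principal part is uniformly close to the Laplacian, so the interior theory of strongly elliptic systems applies \cite{GM}. A solution in $W^1\cap C^\alpha$ with bounded $j$ lies in $C^{1,\alpha}$, with a bound. It lies in $C^{l+2,\beta}$ wherever $j\in C^{l,\beta}$. On a compact set $K$ at a fixed distance from the support of $j$, the Caccioppoli inequality gives
\begin{equation}\label{cacc}
\|z\|_{W^1(K)}\le C\bigl(\|z\|_{L^2}+|\eps|\bigr)\,.
\end{equation}

\begin{lemma}\label{lem:gauge}
Let $\eps>0$. If the solution of Lemma~\ref{lem:solve} has $h,df\in C^2$ and satisfies $\gamma\wedge j=0$, then $b=0$. It therefore solves \eqref{eq1}, \eqref{eq2} and \eqref{susy}.
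\end{lemma}

\begin{proof}
By \eqref{eq1} $F_0$ is constant, so the exterior derivative of \eqref{F4} gives $\gamma\wedge d\Lambda d\Theta=0$. Wedge \eqref{gf} with $b\gamma$ and integrate. The right hand side vanishes, and \eqref{ham} leaves $\int w|db|^2\vol=0$. The constant $b$ is zero because $4\int b\,\vol=\int\gamma_0\wedge h=0$.
\end{proof}

It remains to find a source, concentrated near $\Sigma$, which satisfies $\gamma\wedge j=0$ for the form $\gamma$ that it generates. We do this in two ways.

\paragraph{Smooth Calabi-Yau manifolds.}
With $j=j_\Sigma$, the formal solution of \eqref{system} at first order is
\begin{equation}\label{first}
h=\eps s_\Sigma\,,\qquad f=40\,\eps\,a(Gs_\Sigma)\,,\qquad\kappa=1\,,\qquad s_\Sigma=10\,G(\gamma_0-j_\Sigma)\,.
\end{equation}
It has $b(s_\Sigma)=0$, because $\gamma_0\wedge j_\Sigma=0$, and it has $F_2=\eps\,d^*s_\Sigma$. This is the linearized localized solution studied in \cite{Junghans,MPQT}, written in our variables.

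\begin{theorem}\label{thm:cy}
Let $X$ have holonomy $SU(3)$, let $\Gamma=\mathbb Z_2$, and assume \eqref{tadpole}. Let $U$ be any invariant tubular neighbourhood of $\Sigma$ and let $k\ge6$. For small $\eps>0$ there is a solution $(z,j)$ of \eqref{eq1} and \eqref{eq2} with the following properties.
\begin{enumerate}
\item It is a power series in $\eps$, convergent in $W^k$ and locally smooth in $t$, with $z=O(\eps)$.
\item The current $j-j_\Sigma$ is the differential of a current supported in $\bar U$. On $X\setminus\bar U$ the fields are a smooth supersymmetric solution of source-free massive IIA supergravity, carrying the charges of the O6-planes.
\item On $X\setminus\bar U$ the term of order $\eps$ is \eqref{first}, up to an infinitesimal diffeomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
We first choose the source at order zero. Let $\eta$ be an even cutoff, supported in $U$ and equal to $1$ near $\Sigma$. Define
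\[
s_0=\Delta\,d\Lambda d\bigl((1-\eta)\,\cI G^2s_\Sigma\bigr)\,,\qquad
10(\gamma_0-j_0)=\Delta s_0-2\,d\Lambda d\bigl(b(s_0)\gamma_0\bigr)\,.
\]
The form $s_0$ is smooth, exact, odd and primitive. By \eqref{kahler}, $Gs_0=Gs_\Sigma$ and $s_0=s_\Sigma$ outside the support of $\eta$. Thus $j_0$ is smooth and admissible, and it differs from $j_\Sigma$ by the differential of a current supported in $U$. Polarizing \eqref{ham} gives $\gamma_0\wedge d\Lambda d(u\gamma_0)=2\Delta u\,\vol$, while $\gamma_0\wedge\Delta s_0=4\Delta b(s_0)\vol$. Hence $\gamma_0\wedge j_0=0$.

To correct $j_0$ without leaving $U$ we use the absence of local symmetries, an idea familiar from Corvino's work on scalar curvature \cite{Corvino}. Let $W_0^k(U)$ be the closure of the compactly supported forms. Consider $\cD_\gamma\tau=\gamma\wedge d\Lambda d\tau$, as a map from even primitive 3-forms in $W_0^{k+2}(U)$ to even 6-forms in $W_0^k(U)$. We claim that $\cD_{\gamma_0}$ is onto.

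By \eqref{ham} its adjoint is $u\mapsto L_{V_u}\gamma_0$, acting on odd functions in $W^{-k}(U)$. The metric $g$ is a pointwise function of $(\omega,\gamma_0)$ and $L_{V_u}\omega=0$, so $L_{V_u}g$ is a pointwise linear function of $L_{V_u}\gamma_0$. In turn, $\nabla\nabla V_u$ is a linear combination of $\nabla L_{V_u}g$ and of curvature terms linear in $V_u$. Ne\v cas' inequality $\|u\|_{W^l}\le C(\|\nabla u\|_{W^{l-1}}+\|u\|_{W^{l-1}})$ holds on bounded Lipschitz domains for every integer $l$ \cite{AG}, and hence on $U$ by a partition of unity. Applying it to $u$, $V_u$ and $\nabla V_u$, we obtain
\begin{equation}\label{korn}
\|u\|_{W^{-k}(U)}\le C\bigl(\|L_{V_u}\gamma_0\|_{W^{-k-2}(U)}+\|u\|_{W^{-k-1}(U)}\bigr)\,.
\end{equation}

If $L_{V_u}\gamma_0=0$, then $V_u$ is a Killing field on $U$. A Ricci-flat metric is real analytic, and for holonomy $SU(3)$ the universal cover is compact \cite{Besse}. A local Killing field on a simply connected analytic manifold extends globally \cite{Nomizu}. By Bochner's theorem the extension is parallel, and so it vanishes. Then $u$ is locally constant. It is odd and each component of $U$ is invariant, so $u=0$. The adjoint is thus injective, and Rellich compactness allows us to drop the last term in \eqref{korn}. This proves the claim.

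Let $S$ be a bounded right inverse of $\cD_{\gamma_0}$. For $\gamma$ near $\gamma_0$ in $W^k$ the operator $\cD_\gamma S$ is invertible, and we set
\[
j[\gamma]=j_0-d\Lambda d\,S(\cD_\gamma S)^{-1}(\gamma\wedge j_0)\,.
\]
This source is admissible, supported in $\bar U$ and analytic in $\gamma$. It satisfies $\gamma\wedge j[\gamma]=0$ and $j[\gamma_0]=j_0$. For nearby $t$ we use the same $S$, followed by the pointwise projection on primitive forms.

Lemma~\ref{lem:solve} with source $j[\gamma_0+h]$ returns a form $h^{\rm out}(\eps,h)$, which is analytic and vanishes identically at $\eps=0$. The analytic implicit function theorem solves $h=h^{\rm out}(\eps,h)$. Since $W^k\subset C^2$, Lemma~\ref{lem:gauge} applies. Together with interior regularity this gives the first two statements.

At order $\eps$ we have $h=10\eps\,G(\gamma_0-j_0)=\eps(s_0+L_{V_u}\gamma_0)$, with $u=-2Gb(s_0)$. Since $V_u$ preserves $\vol$, one has $a(L_{V_u}\gamma_0)=0$. Thus $f=40\eps\,a(Gs_0)$ and $\kappa=1$ at this order, which gives the third statement.
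\end{proof}

Inside $U$ this source is only a regulator, and we do not claim that it is a superposition of calibrated cycles. Nor does the proof say how small $\eps$ must be for a given $U$. On tori we can do better on both counts.

\paragraph{Toroidal orientifolds.}
Let $X=T^6$, with $\Gamma$ acting by isometries. The $\Sigma_i$ are flat 3-tori, and they may intersect. Fix a smooth radial function $\chi\ge0$ on $\mathbb R^3$, supported in the unit ball and with unit integral, and set $\chi_r(y)=r^{-3}\chi(y/r)$.

\begin{theorem}\label{thm:torus}
Assume \eqref{tadpole} and let $0<\alpha<1$. There are constants $c,C$ such that, for $0<r\le c$ and $0<\eps\le c\,r^{1+\alpha}$, equations \eqref{eq1} and \eqref{eq2} have a solution which is smooth on all of $X$, with source
\begin{equation}\label{sheets}
j=\frac qm\sum_i\int d^3y\,\chi_r(y)\,\delta_{L_{i,y}}\,.
\end{equation}
The 3-tori $L_{i,y}$ lie within distance $2r$ of $L_{i,0}=\Sigma_i$ and are calibrated in the backreacted geometry, so all the ten dimensional equations with this source hold. Moreover
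\begin{equation}\label{bounds}
\|z\|_{C^\alpha}\le C\eps\,r^{-1-\alpha}\,,\qquad \|z\|_{L^2}\le C\eps\,.
\end{equation}
\end{theorem}

\begin{proof}
Let $\cK$ be the set of exact odd 3-forms with $\|h\|_{C^\alpha}\le\lambda$, where $\lambda$ is small and independent of $r$. We first construct the tori for any $h\in\cK$. This is a version of McLean's deformation theorem \cite{McLean}. The point is that no bound on $\nabla h$ is needed.

Near $\Sigma_i$ choose flat coordinates $(x,y)$ with $\Sigma_i=\{y=0\}$, $\omega=dx^k\wedge dy^k$ and $\Omega=i\bigwedge_k(dx^k+i\,dy^k)$. For a constant $y$ and a function $\varphi(x)$ of mean zero, the graph of $p=y+\nabla\varphi$ is Lagrangian. The form $\gamma=\gamma_0+h$ pulls back to zero on it when
\begin{equation}\label{slag}
\partial_k\partial_k\varphi=\det(\partial_k\partial_l\varphi)+*_3\,p^*h\,,
\end{equation}
where $p^*$ is the pull-back to the graph. Both terms on the right have mean zero, and for $\|\varphi\|_{C^{2,\alpha}}\le1$ their $C^\alpha$ norm is at most $C(\|\varphi\|^3_{C^{2,\alpha}}+\lambda)$. Inverting the Laplacian thus maps a ball $\|\varphi\|_{C^{2,\alpha}}\le C'\lambda$ into itself. In the $C^2$ topology this ball is compact and the map is continuous, so Schauder's fixed point theorem gives a solution.

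Let $p$ and $p'$ be two solutions in this ball, with parameters $y$ and $y'$, and let $p_\theta=p+\theta(p'-p)$. Since $\gamma$ is closed, Cartan's formula gives
\[
0=p'^*\gamma-p^*\gamma=d\int_0^1p_\theta^*(\iota_Z\gamma)\,d\theta\,,\qquad Z=(p'-p)^k\partial_{y^k}\,.
\]
For continuous $\gamma$ this holds weakly, by mollification. In components it reads
\begin{equation}\label{cartan}
\partial_k\bigl(M^{kl}\,(y'-y+\nabla\varphi'-\nabla\varphi)_l\bigr)=0\,,\qquad \|M^{kl}-\delta^{kl}\|_{C^\alpha}\le C\lambda\,,
\end{equation}
where $M$ involves $h$ and $\nabla p_\theta$ but no derivative of $h$. The Schauder estimate gives $\|\nabla\varphi'-\nabla\varphi\|_{C^\alpha}\le C\lambda|y'-y|$. So the solution $\varphi_y$ is unique, and $\Psi(x,y)=(x,y+\nabla\varphi_y(x))$ is bi-Lipschitz with constants close to $1$. Also $\varphi_0=0$, because an odd form pulls back to zero on $\Sigma_i$.

Let $L_{i,y}$ be these graphs, and define $j[h]$ by \eqref{sheets}. It is closed, primitive and cohomologous to $j_\Sigma$, and it is odd by uniqueness of the graphs. By construction $(\gamma_0+h)\wedge j[h]=0$. These properties are linear in $j$, so intersections between different $\Sigma_i$ play no role. Since $\Psi$ is bi-Lipschitz, $j[h]$ is supported within $2r$ of $\Sigma$ and $|j[h]|\le Cr^{-3}$.

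The integral of $|j[h]|$ over a ball of radius $\ell$ is then at most $C\min(\ell^6r^{-3},\ell^3)$. At separation $\ell$ the Green kernel is $O(\ell^{-4})$ and its gradient is $O(\ell^{-5})$. Summing over dyadic shells, and writing $D$ for the distance to $\Sigma$, we find
\[
|s|\le\frac{C}{\max(r,D)}\,,\qquad |\nabla s|\le\frac{C}{\max(r,D)^2}\,.
\]
Thus $\|s\|_{C^\alpha}\le Cr^{-1-\alpha}$ and $\|s\|_{C^1}\le Cr^{-2}$. Since $\Sigma$ has codimension three, also $\|s\|_{L^2}\le C$. For small $c$, Lemma~\ref{lem:solve} gives a solution $z^{\rm out}\in W^1\cap C^\alpha$ which obeys \eqref{bounds} and has $h^{\rm out}\in\cK$.

The map $h\mapsto h^{\rm out}$ has precompact image in $C^\alpha$, because $s$ is bounded in $C^1$. It is also continuous, jointly in $(h,t,\eps)$. Indeed, along a convergent sequence the $\varphi_y$ converge in $C^2$ by compactness and uniqueness. Then $j[h]$ converges weakly and $s$ converges in $C^\alpha$. Schauder's theorem gives a fixed point $h=h^{\rm out}$.

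The fixed point lies in $C^{1,\alpha}$, since $j$ is bounded. Suppose that $h\in C^{l,\beta}$ with $l\ge1$. The linearization of \eqref{slag} is the invertible elliptic operator in \eqref{cartan}, so the implicit function theorem and elliptic regularity give $\Psi\in C^{l,\beta'}$ for some $\beta'>0$. Each term $(\Psi^{-1})^*(\chi_r\,d^3y)$ of $j$ is then in $C^{l-1,\beta'}$, and so $(h,df)\in C^{l+1,\beta'}$. By induction the solution is smooth, and Lemma~\ref{lem:gauge} applies. Finally $\omega$ and $\gamma$ pull back to zero on $L_{i,y}$, which by \eqref{ansatz} is the calibration condition.
\end{proof}

\section{Moduli Stabilization and Scale Separation}

So far $t$ and $R$ are free parameters. We now ask whether they can be chosen to give a prescribed quantized 4-form flux. In string units the form
\[
\mathcal G_4=F_4-\frac1{2m}F_2\wedge F_2
\]
is invariant under $F\to e^B\wedge F$, and $d\mathcal G_4=F_2\wedge j$. Away from the sources it is closed, and it equals the same expression built from the Page fluxes. Its periods are thus the combinations $\hat e$ of flux quanta that determine the K\"ahler moduli in \cite{DGKT}.

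To define these periods, fix an invariant neighbourhood $U_0$ of $\Sigma$ whose closure retracts onto $\Sigma$, with the sources at a fixed distance from its complement. A closed odd form pulls back to zero on each $\Sigma_i$, so it is exact near $\bar U_0$. Every class in the odd cohomology $H^2_-(X)$ therefore has an odd representative $\beta$ which vanishes on $U_0$. By the same argument applied to 1-forms, two such representatives differ by the differential of a form that vanishes near the sources. Hence $\int\beta\wedge\hat e=\int\beta\wedge\mathcal G_4$ defines a class $\hat e$ in the even cohomology $H^4_+(X)$.

In the unscaled variables of \eqref{fluxes},
\begin{equation}\label{period}
\int\beta\wedge\hat e=mR^4\int\beta\wedge\Bigl(\frac{2T}{5\kappa}+\frac{\omega^2}{2\rho^2}-\frac{(\Lambda d\Theta)^2}{50\,\eps\kappa^2}\Bigr)\,.
\end{equation}
At $z=0$ the bracket equals $\frac3{10}\omega^2$. In both theorems $\|z\|_{L^2}\le C\eps$, so \eqref{cacc} gives
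\begin{equation}\label{fluxmap}
\hat e=\tfrac3{10}mR^4\,(t^2+\cE)\,,\qquad
|\cE|\le C\bigl(\|z\|_{L^2}+\eps^{-1}\|z\|^2_{W^1(X\setminus U_0)}\bigr)\le C\eps\,.
\end{equation}
On tori the constant does not depend on $r$. We assume that all of $H^2_-(X)$ has type $(1,1)$, as it does for holonomy $SU(3)$ and for the orbifolds of \cite{DGKT,AW}.

\begin{theorem}\label{thm:moduli}
Let $t_*$ range over a compact set of normalized odd K\"ahler classes. Fix $U$ in the setting of Theorem~\ref{thm:cy}, or fix $0<\nu<1$ and set $r=n^{-\nu}$ in the setting of Theorem~\ref{thm:torus}. For every sufficiently large real $n$ there is a solution as in that theorem whose flux is exactly $\hat e=\frac3{10}m\,n\,t_*^2$. It has
\begin{equation}\label{vevs}
R^2t=n^{1/2}\bigl(t_*+O(1/n)\bigr)\,,\qquad g_s=\frac{5}{2m}\,n^{-3/4}\bigl(1+O(1/n)\bigr)\,.
\end{equation}
Within the family constructed in Theorem~\ref{thm:cy}, these values of $(R,t)$ are locally unique.
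\end{theorem}

\begin{proof}
The class $\tilde t=n^{-1/2}R^2t$ determines both $R$ and $t$. By the hard Lefschetz theorem, $Q(\tilde t)=\tilde t^{\,2}$ is a local diffeomorphism from $H^2_-$ to $H^4_+$ near $t_*$. The condition on the flux is
\begin{equation}\label{fix}
\tilde t=Q^{-1}\bigl(t_*^2-n^{-1}R^4\cE\bigr)\,.
\end{equation}
On a small closed ball around $t_*$, $\eps$ is comparable to $1/n$. By \eqref{fluxmap} the right hand side then lies within $O(1/n)$ of $t_*$.

In the setting of Theorem~\ref{thm:cy}, $\cE$ is $\eps$ times a smooth function of $(t,\eps)$. For large $n$ the map \eqref{fix} is therefore a contraction of the ball.

In the setting of Theorem~\ref{thm:torus}, choose $\alpha$ with $\nu(1+\alpha)<1$, so that $\eps r^{-1-\alpha}\to0$. We solve for $h$ and $\tilde t$ together. Send $(h,\tilde t)$ to the pair formed by $h^{\rm out}$ and the right hand side of \eqref{fix}, with $\cE$ computed from \eqref{period} on $z^{\rm out}$ for a fixed basis of forms $\beta$. The bound in \eqref{fluxmap} still holds, since it uses only \eqref{bounds} and \eqref{cacc}. At fixed $r$, $z^{\rm out}$ is continuous in $C^\alpha$ and bounded in $C^{1,\alpha}$, so $\cE$ is continuous. We obtain a continuous compact map of the product of $\cK$ and the ball into itself. Its fixed point is a solution as before, and it has the required flux.

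In both cases \eqref{vevs} follows from \eqref{fix}, \eqref{units} and $\kappa=1+O(\eps)$.
\end{proof}

Since all large real values of $\hat e$ in the given cone are attained, so are those allowed by Dirac quantization. The axions do not enter the field strengths and are treated as in \cite{DGKT,ABV}. The 2-form Page charges fix the flat part of the NS-NS potential, the 6-form Page charge fixes one $C_3$ axion, and the other $C_3$ axions remain flat.

As an example take $T^6/(\mathbb Z_3)^2$, at the orbifold point. Here $h^{2,1}=0$, so \eqref{tadpole} only fixes the normalization of $\Omega$. Expand $R^2t=\sum_iv^i\omega_i$ on the area forms of the three 2-tori, and write $\hat e=\hat e_1\,\omega_2\wedge\omega_3+\text{cyclic}$. For positive $\hat e_i$ of order $n$, Theorem~\ref{thm:moduli} gives
\[
v^i=\frac1{\hat e_i}\sqrt{\frac{5\,\hat e_1\hat e_2\hat e_3}{3m}}\;\bigl(1+O(1/n)\bigr)\,.
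\]
The leading term is the smeared result of \cite{ABV,Benini}, whose mass parameter is half of ours. The sources, however, now have thickness
\[
O(rR)=O(n^{1/4-\nu})=O(g_s\,n^{1-\nu})
\]
in string units. This tends to zero for $\nu>1/4$, and $1-\nu$ can be taken arbitrarily small.

The toroidal solutions are scale separated. By \eqref{metric} and \eqref{bounds}, their unscaled metric, warp factor and dilaton converge uniformly on $X$ to those of the smeared solution. The squared masses of the spin-two modes are the min-max values of the quotient \cite{BE}
\[
\frac{\int\sqrt{g_6}\,e^{4A-2\phi}|\nabla u|^2}{\int\sqrt{g_6}\,e^{2A-2\phi}u^2}\,,
\]
so they converge to the eigenvalues of the flat Laplacian on even functions. If $\lambda_1$ is the first nonzero eigenvalue, then $m_{KK}^2L_{AdS}^2=4\lambda_1n\,(1+o(1))$. The solutions of Theorem~\ref{thm:cy} also converge uniformly, so there too the internal diameter is smaller than the $AdS$ radius by a factor of order $n^{-1/2}$.

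Our argument leaves two questions open. We have not shown that different profiles inside the tubes give the same solution beyond the accuracy of \eqref{vevs}, and we have not matched the solutions to a string theoretic O6 core. In particular the quantum and holographic issues discussed in \cite{MV,RVH} are untouched. What it does show is that neither the nonlinear supergravity equations outside the tubes, nor their integral constraints, nor flux quantization obstruct these vacua.

\begin{thebibliography}{99}\small

\bibitem{DGKT} O.~DeWolfe, A.~Giryavets, S.~Kachru and W.~Taylor, JHEP {\bf 0507}, 066 (2005) [arXiv:hep-th/0505160].

\bibitem{CFI} P.~G.~C\'amara, A.~Font and L.~E.~Ib\'a\~nez, JHEP {\bf 0509}, 013 (2005) [arXiv:hep-th/0506066].

\bibitem{LPV} D.~L\"ust, E.~Palti and C.~Vafa, arXiv:1906.05225.

\bibitem{ABV} B.~S.~Acharya, F.~Benini and R.~Valandro, JHEP {\bf 0702}, 018 (2007) [arXiv:hep-th/0607223].

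\bibitem{Benini} F.~Benini, \emph{Fixing Moduli in Exact Type IIA Flux Vacua}, talk at the RTN Workshop, Naples 2006 (arXiv, February 2007).

\bibitem{BvdB} T.~Banks and K.~van den Broek, arXiv:hep-th/0611185.

\bibitem{McOS} J.~McOrist and S.~Sethi, arXiv:1208.0261.

\bibitem{Junghans} D.~Junghans, arXiv:2003.06274.

\bibitem{MPQT} F.~Marchesano, E.~Palti, J.~Quirant and A.~Tomasiello, JHEP {\bf 08} (2020) 087 [arXiv:2003.13578].

\bibitem{Emelin} M.~Emelin, arXiv:2407.12717.

\bibitem{AW} A.~Aikot and T.~Wrase, arXiv:2611.31660.

\bibitem{ST} F.~Saracco and A.~Tomasiello, arXiv:1201.5378.

\bibitem{BFSW} J.~Bardzell, K.~Federico, D.~Smith and T.~Wrase, arXiv:2403.09873.

\bibitem{GMPT} M.~Gra\~na, R.~Minasian, M.~Petrini and A.~Tomasiello, arXiv:hep-th/0505212.

\bibitem{Tom} A.~Tomasiello, arXiv:0704.2613.

\bibitem{LT} D.~L\"ust and D.~Tsimpis, JHEP {\bf 0502}, 027 (2005) [arXiv:hep-th/0412250].

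\bibitem{KT} P.~Koerber and D.~Tsimpis, arXiv:0706.1244.

\bibitem{Koerber} P.~Koerber, arXiv:1006.1536.

\bibitem{KM} P.~Koerber and L.~Martucci, arXiv:0710.5530.

\bibitem{Hitchin} N.~Hitchin, J.\ Diff.\ Geom.\ {\bf 55}, 547 (2000) [arXiv:math/0010054].

\bibitem{TY} L.-S.~Tseng and S.-T.~Yau, arXiv:1111.6968.

\bibitem{FPPZ} T.~Fei, D.~H.~Phong, S.~Picard and X.~Zhang, arXiv:2011.03662.

\bibitem{DeTurck} D.~DeTurck, J.\ Diff.\ Geom.\ {\bf 18}, 157 (1983).

\bibitem{GM} M.~Giaquinta and L.~Martinazzi, \emph{An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs}, Edizioni della Normale (2012), Chapters 4 and 5.

\bibitem{Corvino} J.~Corvino, Commun.\ Math.\ Phys.\ {\bf 214}, 137 (2000).

\bibitem{AG} C.~Amrouche and V.~Girault, Czechoslovak Math.\ J.\ {\bf 44}, 109 (1994).

\bibitem{Besse} A.~L.~Besse, \emph{Einstein Manifolds}, Springer (1987).

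\bibitem{Nomizu} K.~Nomizu, Ann.\ of Math.\ {\bf 72}, 105 (1960).

\bibitem{McLean} R.~C.~McLean, Commun.\ Anal.\ Geom.\ {\bf 6}, 705 (1998).

\bibitem{BE} C.~Bachas and J.~Estes, arXiv:1103.2800.

\bibitem{MV} M.~Montero and I.~Valenzuela, JHEP {\bf 07} (2025) 057 [arXiv:2412.00189].

\bibitem{RVH} F.~Revello and V.~Van Hemelryck, arXiv:2605.07464 and arXiv:2607.00789.

\end{thebibliography}
\end{document}
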